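\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,hyperref}
\usepackage[utf8]{inputenc}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rP}{\mathscr{P}}
\newcommand{\rX}{\mathscr{X}}
\newcommand{\rL}{\mathscr{L}}
\newcommand{\rM}{\mathscr{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tmix}{\mathrm{t}_{\textsc{mix}}}
\newcommand{\trel}{\mathrm{t}_{\textsc{rel}}}
\newcommand{\tmls}{\mathrm{t}_{\textsc{mls}}}
\newcommand{\ts}{\mathrm{t}_\star}
\newcommand{\dkl}{\mathrm{d}_{\textsc{kl}}}
\newcommand{\tv}{\textsc{tv}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\title{Optimal cutoff criteria for non-negatively curved Markov chains}
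\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Salez showed that a non-negatively curved Markov chain exhibits cutoff when $\tmix\gg(\trel\log\Delta)^2$, where $1/\Delta$ is the smallest non-zero transition probability. We find the optimal form of this criterion, and of the accompanying bound on the mixing window, for both notions of curvature that he considered. The window is at most of order $\sqrt{\tmix\ts}+\ts$, where $\ts=\trel\log(2+\Delta/\trel)$ under Bakry-\'Emery curvature and $\ts=\trel^2\log^2(1+\sqrt{\Delta/\trel})$ under Ollivier-Ricci curvature. Both bounds are attained throughout the range of the parameters. In particular, the product condition implies cutoff for all chains with symmetric support, non-negative Bakry-\'Emery curvature and $\Delta\lesssim\tmix$. This was recently proved for random walks on abelian groups. Under Ollivier-Ricci curvature, by contrast, the square in Salez's criterion cannot be removed.
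\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{The cutoff phenomenon}
\paragraph{Setup.} Let $P$ be an irreducible stochastic matrix on a finite set $\rX$ with at least two points, and let $\pi$ be its invariant law. We study the continuous-time chain with generator $\rL=P-\mathrm{Id}$ and semi-group $\rP_t=e^{t\rL}$, whose mixing time is
\[
\tmix(\eps):=\min\Big\{t\ge0\colon \max_{o\in\rX}\|\rP_t(o,\cdot)-\pi\|_{\tv}\le\eps\Big\}.
\]
A sequence of such chains exhibits \emph{cutoff} if $\tmix(1-\eps)/\tmix(\eps)\to1$ for every $\eps\in(0,1)$; see \cite{LP,notes} for background. The index of the sequence is kept implicit. We write $a\ll b$ if $a/b\to0$, $a\lesssim b$ if $a/b$ is bounded, and $a\asymp b$ if $a\lesssim b\lesssim a$.

We do not assume reversibility. As in \cite{S}, we do assume that $P$ has \emph{symmetric support}, meaning that $P(x,y)>0$ if and only if $P(y,x)>0$. The support then defines a graph on $\rX$, with adjacency relation $\sim$ and distance $\dist$, and we set
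\[
\Delta:=\max_{x\sim y}\frac1{P(x,y)},\qquad \Gamma f(x):=\frac12\sum_{y}P(x,y)\big(f(y)-f(x)\big)^2 .
\]
The relaxation time $\trel$ is the best constant in the Poincar\'e inequality $\Var_\pi(f)\le\trel\,\pi(\Gamma f)$. It is always at least $1/2$.

\paragraph{The product condition.} For reversible chains, cutoff forces the \emph{product condition} $\tmix\gg\trel$. The converse, proposed by Peres, is false in general \cite[Chapter 18]{LP}. Salez \cite{S} proved that for non-negatively curved chains, in the sense of either Bakry-\'Emery or Ollivier, cutoff does follow from the stronger condition
\begin{equation}\label{eq:salez}
\tmix\gg(\trel\log\Delta)^2 .
\end{equation}

\paragraph{Later criteria.} On the Bakry-\'Emery side, this has been improved several times. For diffusions, the product condition itself suffices \cite{Sdiff}. On finite spaces, the method of Pedrotti and Salez \cite{PS1} gives cutoff under either of the conditions
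\begin{equation}\label{eq:PS}
\tmix\gg\trel\log\Delta\qquad\text{or}\qquad\tmix\gg\tmls\log\log\Delta,
\end{equation}
where $\tmls$ is the inverse modified log-Sobolev constant; see \cite[Theorem 5.3]{notes}. The same authors \cite{PS3} bound the mixing window by $O(1/\kappa)$ when the curvature $\kappa$ is strictly positive. Most recently, Blachar, Hermon and Salez \cite{BHS} showed that for random walks on abelian groups it is enough that
\begin{equation}\label{eq:BHS}
\tmix\gg\trel\log\left(2+\Delta/\tmix\right),
\end{equation}
and that this is optimal. Their proof represents the walk as a projection of independent Poisson processes, so it is specific to the abelian setting. In another direction, Okamura \cite{Oka} relaxed the support assumption of \cite{S}. On the Ollivier-Ricci side, we know of no general weakening of \eqref{eq:salez}.

\paragraph{Our contribution.} For each notion of curvature, we determine up to constants how wide the mixing window can be, given upper bounds on $\tmix$, $\trel$ and $\Delta$. The two answers are different. Under Bakry-\'Emery curvature, \eqref{eq:BHS} implies cutoff with no algebraic assumption. Under Ollivier-Ricci curvature, even the first condition in \eqref{eq:PS} does not.

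\subsection{Non-negative curvature}
Both notions are read off from the identity
\begin{equation}\label{eq:id}
\rP_t(f^2)-(\rP_tf)^2=2\int_0^t\rP_{t-s}\Gamma(\rP_sf)\,\mathrm ds,
\end{equation}
which follows by differentiating $s\mapsto\rP_{t-s}[(\rP_sf)^2]$. We refer to \cite{S,notes} for examples.

\paragraph{Ollivier-Ricci curvature.} Let $\cW_1$ be the Wasserstein distance associated with $\dist$. The Ollivier-Ricci curvature \cite{Oll} is non-negative if $\cW_1(\rP_t(x,\cdot),\rP_t(y,\cdot))\le\dist(x,y)$ for all $x,y,t$. For this, it suffices that $\cW_1(P(x,\cdot),P(y,\cdot))\le1$ whenever $x\sim y$. By duality, $\rP_t$ then preserves $1$-Lipschitz functions, and \eqref{eq:id} shows that every such function satisfies
\begin{equation}\label{eq:lip}
\rP_t(f^2)-(\rP_tf)^2\le t .
\end{equation}

\paragraph{Bakry-\'Emery curvature.} The Bakry-\'Emery curvature \cite{BGL} is non-negative if $\Gamma(\rP_tf)\le\rP_t\Gamma f$ for all $f$ and $t$. In that case \eqref{eq:id} yields the reverse and direct local Poincar\'e inequalities
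\begin{equation}\label{eq:loc}
2t\,\Gamma(\rP_tf)\ \le\ \rP_t(f^2)-(\rP_tf)^2\ \le\ 2t\,\rP_t\Gamma f .
\end{equation}

\subsection{Results and implications}
For $\tau,D>0$, define
\[
\ts(\tau,D):=\begin{cases}
\tau\log\left(2+D/\tau\right)&\text{in the Bakry-\'Emery case},\\[2pt]
\tau^2\log^2\big(1+\sqrt{D/\tau}\big)&\text{in the Ollivier-Ricci case}.
\end{cases}
\]
Both expressions are homogeneous and increasing in each variable, and so is $\ts(\tau,D)/\tau$ in the second case. From $\trel\ge1/2$ and $\Delta\ge1$, one gets $\trel\le3\,\ts(\trel,\Delta)$ in both cases.

\begin{theorem}[Main result]\label{th:main}
Let $P$ be irreducible, with symmetric support and non-negative curvature in either sense, and let $\ts=\ts(\trel,\Delta)$ be the corresponding time-scale. For every $\eps\in(0,\frac12)$,
\[
\tmix(\eps)-\tmix(1-\eps)\le\frac{C}{\eps^3}\left(\sqrt{\ts\,\tmix(1-\eps)}+\ts\right),
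\]
where $C$ is a universal constant. In particular, a sequence of such chains exhibits cutoff as soon as $\tmix(\eps)\gg\ts$ for some $\eps\in(0,1)$.
\end{theorem}

\begin{theorem}[Sharpness]\label{th:sharp}
There are universal constants $K<\infty$ and $\eps_0\in(0,\frac12)$ with the following property. For either notion of curvature, and for all $\tau,D\ge1$ and $T\ge K\ts(\tau,D)$, some irreducible matrix with symmetric support and non-negative curvature satisfies $\trel\le K\tau$, $\Delta\le KD$, $\tmix(1-\eps_0)\le KT$, and
\[
\tmix(\eps_0)-\tmix(1-\eps_0)\ge\frac1K\sqrt{\ts(\tau,D)\,T}.
\]
In the Bakry-\'Emery case, the matrix can be chosen reversible.
\end{theorem}

The choice $T=K\ts(\tau,D)$ produces chains with $\tmix(\eps_0)\gtrsim\ts(\tau,D)$ and no cutoff. Thus the criterion $\tmix\gg\ts$ is optimal, however $\tau$ and $D$ grow.

Consider first the Bakry-\'Emery case. For $t\ge\trel$, we have
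\[
0\le\log(2+\Delta/\trel)-\log(2+\Delta/t)\le\log(t/\trel).
\]
Hence our criterion is equivalent to \eqref{eq:BHS}, and it reduces to the product condition when $\Delta\lesssim\tmix$.

\begin{corollary}[The product condition implies cutoff]
Consider a sequence of chains with symmetric support, non-negative Bakry-\'Emery curvature and $\Delta\lesssim\tmix(1/4)$. If $\tmix(1/4)\gg\trel$, then cutoff occurs. For reversible chains, this condition is also necessary.
\end{corollary}

When $\Delta\lesssim\trel$, as for single-spin dynamics on $n$ sites with flip rates of order $1/n$, we obtain the same window bound as for diffusions \cite{Sdiff}. The second criterion in \eqref{eq:PS} improves in a similar way. Recall that $\tmls$ is the least number such that $\dkl(\mu\rP_t\|\pi)\le e^{-t/\tmls}\dkl(\mu\|\pi)$ for all $\mu$ and $t$, where $\dkl$ denotes relative entropy.

\begin{proposition}[Entropic version]\label{pr:mls}
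A sequence of chains with symmetric support and non-negative Bakry-\'Emery curvature exhibits cutoff if $\tmix(\eps)\gg\tmls\log\log(8+2\Delta/\tmls)$ for some $\eps\in(0,1)$.
\end{proposition}

In the Ollivier-Ricci case, our criterion becomes $\tmix\gg\trel\Delta$ when $\Delta\le\trel$. It improves on \eqref{eq:salez} whenever $\Delta\le\trel^{1+o(1)}$. When $\Delta\ge\trel^{1+c}$ for a fixed $c>0$, it coincides with \eqref{eq:salez}, which is therefore optimal in that range. The examples that show this are not reversible. For reversible chains, we prove sharpness only when $\trel\lesssim1$, and only up to a power of $\log\log\Delta$. This is enough to rule out the first criterion in \eqref{eq:PS}.

\begin{proposition}[Reversible counter-examples]\label{pr:rev}
There is a sequence of reversible chains with non-negative Ollivier-Ricci curvature and no cutoff, along which $\trel\lesssim1$, $\Delta\to\infty$ and $\tmix(\eps)\gtrsim(\log\Delta/\log\log\Delta)^2$ for some fixed $\eps>0$.
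\end{proposition}

\begin{remark}[Initial state]
The proof of Theorem \ref{th:main} treats each initial state separately. The theorem therefore also holds for the mixing time from a given state, or from the worst state in a given set.
\end{remark}

\begin{remark}[Abelian walks]
For abelian walks, \cite{BHS} needs no support assumption, and bounds the window by the slightly smaller quantity $\sqrt{\tmix\trel\log(2+\Delta/\tmix)}$. That bound does not extend to all chains with non-negative Bakry-\'Emery curvature: take $\tau=1$ and $T=D\to\infty$ in Theorem \ref{th:sharp}.
\end{remark}

\paragraph{Proof outline.} We do not use varentropy. Under Bakry-\'Emery curvature, the key observation is that the \emph{doubly} logarithmic transform of a bounded solution of the heat equation is Lipschitz, with a universal constant. The approximate chain rule of \cite{PS1} can then be applied to it at no cost (Section \ref{sec:amp}). This already yields the cutoff criterion. To obtain the sharp window, we build a set of good states by a fixed-point argument, and use a maximum principle to bound the gradient of an associated potential (Section \ref{sec:pot}). The use of a maximal function to define good states is inspired by \cite{BHP}.

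Under Ollivier-Ricci curvature, we follow the transport strategy of \cite{PS2}, and supply the entropy estimate that it requires through a discrete version of coupling by change of measure \cite{ATW} (Section \ref{sec:oll}). The examples are constructed in Section \ref{sec:sharp}. We make no attempt to optimize constants, and some of them are very large.

\section{Proof}
We write $\|\cdot\|$ for the norm of $L^2(\pi)$, and $\bar f:=f-\pi(f)$. The Poincar\'e inequality gives
\begin{equation}\label{eq:L2}
\|\rP_t\bar f\|\le e^{-t/\trel}\|\bar f\|\le e^{-t/\trel}\|f\|.
\end{equation}

\subsection{Overlap and rare events}
We start with two known tools. The first is the overlap argument of \cite{PS2}, and the second is a form of the truncation argument of \cite{S}.

\begin{lemma}[Overlap]\label{lm:overlap}
If $\|\mu-\pi\|_{\tv}\le1-\eps$, then every function $f$ satisfies
\[
|\mu(f)-\pi(f)|\le\eps^{-1/2}\Big(\sqrt{\Var_\mu(f)}+\sqrt{\Var_\pi(f)}\Big).
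\]
\end{lemma}
\begin{proof}
The law $\nu$ proportional to $\mu\wedge\pi$ satisfies $\nu\le\mu/\eps$. By Jensen's inequality, $(\nu(f)-\mu(f))^2\le\Var_\mu(f)/\eps$. The same holds with $\pi$ in place of $\mu$.
\end{proof}

\begin{lemma}[Rare events]\label{lm:rare}
Let $\eps,\delta\in(0,1)$, and suppose that $\mu(A)\le\eps/2$ whenever $\pi(A)\le\delta$. Then $\|\mu\rP_r-\pi\|_{\tv}\le\eps$ as soon as
\[
r\ge\trel\log\frac1{\eps\sqrt\delta}\qquad\text{or}\qquad r\ge\tmls\log\frac{2\log(2/\delta)}{\eps^2}.
\]
\end{lemma}
\begin{proof}
Let $f=\mu/\pi$ and $A=\{f>1/\delta\}$. Then $\pi(A)\le\delta$, so $\mu(A)\le\eps/2$. Moreover $\|f\mathbf 1_{A^c}\|^2\le1/\delta$. For any event $E$, \eqref{eq:L2} gives
\[
\mu\rP_r(E)-\pi(E)=\pi\big(f\,\rP_r\bar{\mathbf 1}_E\big)\le\mu(A)+\frac{e^{-r/\trel}}{2\sqrt\delta},
\]
which proves the first claim. For the second, the law $\mu(\cdot|A^c)$ is within distance $\eps/2$ of $\mu$ and has relative entropy at most $\log(2/\delta)$. Pinsker's inequality concludes the proof.
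\end{proof}

\subsection{Bakry-\'Emery curvature amplifies overlap}\label{sec:amp}
In this subsection and the next, the Bakry-\'Emery curvature is non-negative. The following lemma says that if the chain has some chance of being at a state from which $g$ is very likely to be small later on, then the chance that $g$ is small later on is much larger.

\begin{lemma}[Amplification]\label{lm:amp}
Let $t\ge0$, $s>0$, $k\ge3$ and $\Lambda\ge\log(8+2\Delta/s)$, and set $\eta:=\exp(-(e^k-1)\Lambda)$. Given $g\colon\rX\to[0,1]$ and $o\in\rX$, let $p:=\rP_t(o,\{\rP_{2s}g\le\eta\})$. Then
\[
1-\rP_{t+2s}g(o)\ge\frac{k-1}{k}\cdot\frac{\lambda}{1+\lambda},\qquad\text{where}\quad\lambda:=\frac{(k-1)ps}{4(t+s)}.
\]
\end{lemma}
\begin{proof}
Let $u_r:=\eta+(1-\eta)\rP_rg$, which takes values in $[\eta,1]$, and define
\[
\Phi(u):=\log\left(1-\frac{\log u}{\Lambda}\right),\qquad 0<u\le1.
\]
This function is decreasing, with $\Phi(1)=0$ and $\Phi(\eta)=k$. Since $\Lambda>2$, we also have $\Phi(2\eta)\ge\log(e^k-1)\ge k-1$.

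\emph{Step 1: a Lipschitz bound.} Let $r\ge s$ and $x\sim y$. The first inequality in \eqref{eq:loc} gives
\[
\frac{(u_r(x)-u_r(y))^2}{2\Delta}\le\Gamma u_r(y)\le\frac{\rP_r(u_0^2)(y)}{2r}\le\frac{u_r(y)}{2s}.
\]
Hence $u_r(x)\le(1+\sqrt{\Delta/s})\sqrt{u_r(y)}\le\sqrt{e^\Lambda u_r(y)}$. In other words, $\Lambda-\log u_r(x)\ge\frac12(\Lambda-\log u_r(y))$. By symmetry of the support, we may exchange $x$ and $y$, so
\begin{equation}\label{eq:loglog}
|\Phi(u_r(x))-\Phi(u_r(y))|\le\log2 .
\end{equation}

\emph{Step 2: a chain rule.} With $z=\Lambda-\log u>2$, the function $e^{-\Phi}=\Lambda/z$ has second derivative $\Lambda(2-z)/(u^2z^3)<0$. It is therefore concave, and $\Phi$ is convex. Let $a,b\in(0,1]$ and $\ell=\Phi(b)-\Phi(a)$. Concavity gives $e^{-\ell}\le1-\Phi'(a)(b-a)$, so
\[
\Phi(b)-\Phi(a)-\Phi'(a)(b-a)\ge\ell+e^{-\ell}-1.
\]
The right-hand side is at least $\ell^2/4$ when $\ell\le\log2$. In view of \eqref{eq:loglog}, we obtain for $r\ge s$
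\begin{equation}\label{eq:chain}
\rL\Phi(u_r)-\Phi'(u_r)\rL u_r\ge\tfrac12\Gamma(\Phi(u_r)).
\end{equation}

\emph{Step 3: a differential inequality.} Let $(X_r)$ be the chain started at $o$. For $0\le r\le t+2s$, set $V_r:=\Phi(u_{t+2s-r}(X_r))$ and $\phi(r):=\EE[V_r]$. By convexity, $V$ is a non-negative submartingale. For $t\le r\le t+s$, \eqref{eq:chain} and the second inequality in \eqref{eq:loc} give
\[
\phi'(r)\ge\frac12\,\rP_r\Gamma\big(\Phi(u_{t+2s-r})\big)(o)\ge\frac{\Var(V_r)}{4(t+s)}.
\]
The event $E=\{\rP_{2s}g(X_t)\le\eta\}$ has probability $p$, and we may assume $p>0$. On $E$ we have $V_t\ge\Phi(2\eta)\ge k-1$. Thus $\EE[V_r|E]\ge k-1$, and consequently
\[
\phi'(r)\ge\frac{p}{4(t+s)}\big(k-1-\phi(r)\big)_+^2 .
\]
Integrating over $[t,t+s]$ and using $\phi(t)\ge0$, we get $\phi(t+s)\ge(k-1)\lambda/(1+\lambda)$. Finally, $\Phi(u_0)\le k(1-g)$ by convexity, so $\phi(t+s)\le\phi(t+2s)\le k\,(1-\rP_{t+2s}g(o))$.
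\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:mls}]
Fix $\eps\in(0,\frac12)$ and $o\in\rX$. We apply Lemma \ref{lm:amp} with
\[
t=\tmix(1-\eps),\quad s=\tmls+\sqrt{t\,\tmls},\quad k=1+\frac{32(t+s)}{\eps^2s},\quad\Lambda=\log\Big(8+\frac{2\Delta}{\tmls}\Big),
\]
and $g=\mathbf 1_A$, where $\pi(A)\le\delta:=\eta\eps/2$. Markov's inequality gives $\pi(\rP_{2s}g>\eta)\le\eps/2$, so $p\ge\eps/2$ and $\lambda\ge4/\eps$. Hence $\rP_{t+2s}(o,A)\le\frac1k+\frac1\lambda\le\frac\eps2$. Since $\log\log(2/\delta)\le k+\log\Lambda+O_\eps(1)$, Lemma \ref{lm:rare} yields
\[
\tmix(\eps)-\tmix(1-\eps)\le C_\eps\left(\sqrt{t\,\tmls}+\tmls\log\Lambda\right),
\]
and the claim follows.
\end{proof}

\subsection{Amplification implies a narrow window}\label{sec:pot}
We now fix
\[
k:=385,\quad\Lambda:=\log\Big(8+\frac{2\Delta}{\trel}\Big),\quad\eta:=e^{-(e^k-1)\Lambda},\quad B:=2\trel\log\frac5\eta,\quad Q:=\rP_B.
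\]
Note that $B\ge\trel$, and that $B\asymp\ts$ with universal constants. We define the \emph{potential} of a function $g$ by
\[
\Theta_g:=\sum_{n\ge1}Q^n\bar g .
\]
Our first task is to replace a rare event by a function that the dynamics can hardly increase.

\begin{lemma}[Envelope of a rare event]\label{lm:env}
If $\pi(A)\le(\eta/4)^2$, there is a function $g$ with $\mathbf 1_A\le g\le1$ such that, with $G:=\{g<1\}$:
\begin{enumerate}
\item[(i)] $\pi(g)\le2\sqrt{\pi(A)}$;
\item[(ii)] $Q^ng\le g+\pi(g)$ on $\rX$, for all $n\ge0$;
\item[(iii)] $Q^ng\le\eta$ on $G$ for all $n\ge1$, and $\Gamma\Theta_g\le1/B$ on $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define
\[
\rM g:=\sum_{n\ge1}|Q^n\bar g|+\sqrt{B\,\Gamma\Theta_g}.
\]
For each $x$, the map $g\mapsto\rM g(x)$ is a semi-norm. Let $\rho:=e^{-B/(2\trel)}=\eta/5$. By \eqref{eq:L2}, the first term has $L^2(\pi)$ norm at most $\sum_{n\ge1}\rho^{2n}\|g\|$. For the second term, write $\Theta_g=\rP_{B/2}\psi$ with $\psi=\sum_{n\ge1}\rP_{(n-1/2)B}\,\bar g$. By \eqref{eq:loc}, $B\,\Gamma\Theta_g\le\rP_{B/2}(\psi^2)$, so this term has norm at most $\|\psi\|\le\sum_{n\ge1}\rho^{2n-1}\|g\|$. Altogether,
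\[
\|\rM g\|\le\frac{\rho}{1-\rho}\|g\|\le\frac\eta4\|g\|.
\]
The map $g\mapsto\min\{1,\mathbf 1_A+\frac2\eta\rM g\}$ is therefore $\frac12$-Lipschitz on $L^2(\pi)$. Let $g$ be its fixed point. Clearly $\mathbf 1_A\le g\le1$. Also $\|g\|\le\sqrt{\pi(A)}+\frac12\|g\|$, which gives (i), and in particular $\pi(g)\le\eta/2$. On $G$ we have $\rM g=\eta g/2$. This implies (iii), as well as (ii) on $G$. Outside $G$, (ii) is trivial.
\end{proof}

The main step is to extend the gradient bound in (iii) from $G$ to the whole space.

\begin{lemma}[Gradient estimate for the potential]\label{lm:grad}
The function $g$ of Lemma \ref{lm:env} satisfies $\Gamma\Theta_g\le2500/B$ on $\rX$.
\end{lemma}
\begin{proof}
Write $\Theta=\Theta_g$, $m=\max\Gamma\Theta$ and $p_n=Q^n(1-g)$. We may assume $m>0$. Since $\pi(g)<1$, the function $p_1$ is strictly positive. We have $\Theta=Q\Theta+Q\bar g$, and \eqref{eq:loc} gives $\Gamma(Q\bar g)=\Gamma p_1\le p_1/(2B)$. Hence $\sqrt{\Gamma\Theta}-\sqrt{\Gamma Q\Theta}\le\sqrt{p_1/(2B)}$. Using $a^2-b^2\le2a(a-b)$ and $\Gamma Q\Theta\le Q\Gamma\Theta$, we deduce that
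\begin{equation}\label{eq:sub}
Q\Gamma\Theta-\Gamma\Theta\ge-\sqrt{2m/B}\,\sqrt{p_1}.
\end{equation}

We now construct a barrier that compensates the right-hand side. Apply Lemma \ref{lm:amp} with $t=s=nB$, where $n\ge1$. By (iii), $\{Q^{2n}g\le\eta\}\supseteq G$. Since $\mathbf 1_G\ge1-g$, we have $p\ge p_n(o)$, and so $\lambda\ge48\,p_n(o)$. As $\frac{k-1}k\cdot\frac\lambda{1+\lambda}\ge\frac13\min\{1,\lambda\}$, we obtain $p_{3n}\ge\min\{\frac13,16p_n\}$. By induction,
\begin{equation}\label{eq:growth}
p_{3^j}\ge\min\left\{\tfrac13,16^jp_1\right\}\qquad(j\ge0).
\end{equation}
Define
\[
b:=\sum_{j\ge0}4^{-j}\sum_{n=0}^{3^j-1}p_n,\qquad\text{so that}\quad0\le b\le4\quad\text{and}\quad Qb-b=\sum_{j\ge0}4^{-j}(p_{3^j}-p_0).
\]
Fix $x\notin G$, so that $p_0(x)=0$. Let $j\ge0$ be minimal with $16^jp_1(x)\ge1/3$. Then $4^{-j}\ge\sqrt{3p_1(x)}/4$, and \eqref{eq:growth} gives
\[
(Qb-b)(x)\ge\frac{4^{-j}}3>\frac{\sqrt{p_1(x)}}8 .
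\]
Together with \eqref{eq:sub}, this shows that $F:=\Gamma\Theta+8\sqrt{2m/B}\;b$ satisfies $QF>F$ outside $G$. The maximum of $F$ is thus attained in $G$, and (iii) yields
\[
m\le\max F\le\frac1B+32\sqrt{\frac{2m}B}.
\]
This forces $\sqrt{mB}\le50$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, Bakry-\'Emery case]
Fix $o\in\rX$, and let $t=\tmix(1-\eps)$ and $\mu_n=\rP_{t+nB}(o,\cdot)$. Let $A$ be any event with $\pi(A)\le\delta:=(\eta\eps/16)^2$. Let $g$ be its envelope and $\Theta=\Theta_g$. Lemma \ref{lm:grad} and \eqref{eq:loc} give $\Var_{\mu_i}(\Theta)\le5000\,(t/B+i)$, and the Poincar\'e inequality gives $\Var_\pi(\Theta)\le2500$. Since $\pi(\Theta)=0$, Lemma \ref{lm:overlap} shows that for $n\ge1$,
\[
\sum_{i=1}^n\mu_i(\bar g)=\mu_0(\Theta)-\mu_n(\Theta)\le250\sqrt{\frac{t/B+n}\eps}.
\]
By (ii), $\mu_n(A)\le\mu_n(g)\le\mu_i(\bar g)+2\pi(g)$ for each $i\le n$. Averaging over $i$ and using (i), we get
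\[
\mu_n(A)\le\frac{250}n\sqrt{\frac{t/B+n}\eps}+\frac\eps4 .
\]
This is at most $\eps/2$ for some $n\lesssim\eps^{-3/2}\sqrt{t/B}+\eps^{-3}$ that does not depend on $A$ or $o$. Lemma \ref{lm:rare} now gives
\[
\tmix(\eps)\le t+nB+\trel\log\frac{16}{\eta\eps^2},
\]
and the last term is $\lesssim B\log(1/\eps)$. Since $B\asymp\ts$, the proof is complete.
\end{proof}

\subsection{Ollivier-Ricci curvature turns transport into entropy}\label{sec:oll}
We now assume that the Ollivier-Ricci curvature is non-negative. The idea is to couple the chain with a stationary copy, to push that copy towards the chain, and to estimate the entropy that this creates.

\begin{lemma}[Steering]\label{lm:steer}
Let $\mu$ be a law on $\rX$, and let $W=\cW_1(\mu,\pi)$. For any $a,s>0$, there is a law $\nu$ such that
\[
\|\mu\rP_s-\nu\|_{\tv}\le\frac W{as}\qquad\text{and}\qquad\dkl(\nu\|\pi)\le W\log(1+a\Delta).
\]
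\end{lemma}
\begin{proof}
We first recall the standard construction of a contractive Markovian coupling (compare \cite{Mun}). Let $P_h:=\mathrm{Id}+h\rL=\rP_h+O(h^2)$. By Kantorovich duality, $h\mapsto\cW_1(P_h(x,\cdot),P_h(y,\cdot))$ is a maximum of finitely many affine functions. It equals $\dist(x,y)$ at $h=0$, and is at most $\dist(x,y)+O(h^2)$. It is therefore at most $\dist(x,y)$ for some small $h>0$, which we may take to be the same for all pairs $(x,y)$.

Let $(X_0,Y_0)$ be an optimal coupling of $\mu$ and $\pi$. From the state $(x,y)$, let the pair jump at rate $1/h$ according to an optimal coupling of $P_h(x,\cdot)$ and $P_h(y,\cdot)$. In addition, when $x\ne y$, let $Y$ jump at rate $a$ to a neighbor of $y$ that is closer to $x$. Then $X_r$ has law $\mu\rP_r$, the two coordinates stay together once they meet, and $\frac{\mathrm d}{\mathrm dr}\EE[\dist(X_r,Y_r)]\le-a\PP(X_r\ne Y_r)$. Consequently,
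\begin{equation}\label{eq:budget}
as\,\PP(X_s\ne Y_s)\le a\int_0^s\PP(X_r\ne Y_r)\,\mathrm dr\le W.
\end{equation}
Let $\nu_r$ be the law of $Y_r$, which has full support. We take $\nu=\nu_s$, so the first claim follows from \eqref{eq:budget}.

Let $J_r(y,z)$ be the expected rate of additional jumps from $y$ to $z$ at time $r$. With $u:=a\Delta$,
\[
J_r(y,z)\le u\,\nu_r(y)P(y,z),\qquad\sum_{y,z}J_r(y,z)=a\PP(X_r\ne Y_r).
\]
Write $f=\nu_r/\pi$ and $\ell=\ell(y,z)=\log(f(z)/f(y))$. Since $\sum_{y,z}\nu_r(y)P(y,z)(e^\ell-1)=\pi(\rL f)=0$, we have
\begin{align*}
\frac{\mathrm d}{\mathrm dr}\dkl(\nu_r\|\pi)&=\sum_{y,z}\Big[J_r(y,z)\,\ell-\nu_r(y)P(y,z)(e^\ell-1-\ell)\Big]\\
&\le\sum_{y,z}J_r(y,z)\Big[\ell-\frac{e^\ell-1-\ell}u\Big].
\end{align*}
The last bracket is largest when $e^\ell=1+u$, where it equals $(1+\frac1u)\log(1+u)-1\le\log(1+u)$. Integrating and using \eqref{eq:budget} proves the second claim.
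\end{proof}

\begin{lemma}[From transport to mixing]\label{lm:WTV}
For any law $\mu$ and any $\eps\in(0,1)$, we have $\|\mu\rP_r-\pi\|_{\tv}\le\eps$ as soon as $r\ge\big(8\sqrt{\ts}\,\cW_1(\mu,\pi)+3\trel\big)/\eps$.
\end{lemma}
\begin{proof}
We may assume $W=\cW_1(\mu,\pi)>0$. Apply Lemma \ref{lm:steer} with $a=1/\sqrt{\ts}$ and $s=4W\sqrt{\ts}/\eps$. With $y=\sqrt{\Delta/\trel}$, we have $a\Delta=y^2/\log(1+y)\le y(1+y)$. Hence $\dkl(\nu\|\pi)\le H:=2W\log(1+y)$. By the data-processing inequality, $\nu(A)\log\frac1{\pi(A)}\le H+1$ for any event $A$. Thus $\mu\rP_s(A)\le\eps/2$ whenever $\pi(A)\le\exp(-4(H+1)/\eps)$. Lemma \ref{lm:rare} gives the claim, because $\trel H=2W\sqrt{\ts}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, Ollivier-Ricci case]
Let $t=\tmix(1-\eps)$ and $\mu=\rP_t(o,\cdot)$. Any $1$-Lipschitz function $f$ satisfies $\Var_\mu(f)\le t$ by \eqref{eq:lip}, and $\Var_\pi(f)\le\trel$. By Lemma \ref{lm:overlap} and duality, $\cW_1(\mu,\pi)\le(\sqrt t+\sqrt{\trel})/\sqrt\eps$. We conclude with Lemma \ref{lm:WTV} and the inequality $\trel\le3\ts$.
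\end{proof}

\section{Sharpness}\label{sec:sharp}
\subsection{Common ingredients}
To prove Theorem \ref{th:sharp}, we fix one of the two notions of curvature and write $\ts=\ts(\tau,D)$. We work along an arbitrary sequence of triples $(\tau,D,T)$ with $T\gg\ts$, and show that the conclusion eventually holds, with constants that do not depend on the sequence. This suffices, since otherwise a sequence of counter-examples would have $T/\ts\to\infty$. We allow total jump rates up to $4$ rather than $1$, which only affects constants.

Both constructions use the parameters
\[
a:=\frac1{\min\{D,\tau\}},\qquad\beta:=\frac1{2\sqrt{a\tau}},\qquad R:=\max\left\{1,\left\lceil\tfrac1{100}\log(D/\tau)\right\rceil\right\}.
\]
Thus $a\le1$ and $\beta\le\frac12$, and either $R=1$ or $\beta=\frac12$. Moreover,
\begin{equation}\label{eq:param}
\frac1{a\beta^2}=4\tau,\qquad\frac{e^{100R}}a\lesssim D,\qquad\ts\asymp\begin{cases}\tau R&\text{(Bakry-\'Emery)},\\ R^2/(a\beta)^2&\text{(Ollivier-Ricci)}.\end{cases}
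\end{equation}
We let $\zeta$ denote a random sign with mean $-\beta$. Relaxation times will be estimated with the following standard Hardy inequality.

\begin{lemma}[Hardy inequality]\label{lm:hardy}
Let $\nu$ be a law on $\{0,\dots,N\}$ such that $\nu([m,N])\le C\nu(m)$ for all $m\ge1$. Then $\nu$ has mean at most $C$, and $\Var_\nu(f)\le4C^2\sum_{m\ge1}\nu(m)(f(m)-f(m-1))^2$ for all $f$.
\end{lemma}
\begin{proof}
The first claim follows by summing over $m$. For the second, assume $f(0)=0$. Then
\[
\nu(f^2)=\sum_{m\ge1}\nu([m,N])\big(f(m)^2-f(m-1)^2\big)\le2C\sum_{m\ge1}\nu(m)\,|f(m)|\,|f(m)-f(m-1)|,
\]
and we apply the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Bakry-\'Emery curvature: a biased walk with an irregular clock}
Let $v:=a\beta$ and $N:=\lceil vT\rceil$. Let $U$ be the transition matrix on $\{0,\dots,N\}$ that moves from $x$ to $x+\zeta$ when $0<x<N$, from $0$ to $1$, and from $N$ to $N-1$. Our chain has the reversible generator
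\[
\rL:=\frac a2\Big[(U-\mathrm{Id})+\frac1R(U^R-\mathrm{Id})\Big].
\]
We have $\Delta\le2R4^R/a\lesssim D$. By detailed balance, Lemma \ref{lm:hardy} applies to $\pi$ with $C=1/\beta$. Hence $\trel\lesssim1/(a\beta^2)\lesssim\tau$.

\paragraph{Curvature.} Let $\nabla f(x)=f(x+1)-f(x-1)$ for $0<x<N$, and $\nabla f(0)=\nabla f(N)=0$. For $0<x<N$,
\[
Uf(x+1)=f(x)+\tfrac{1-\beta}2\nabla f(x+1),\qquad Uf(x-1)=f(x)-\tfrac{1+\beta}2\nabla f(x-1).
\]
Thus $\nabla Uf=U\nabla f$ at interior points, and $(\nabla Uf)^2\le U(\nabla f)^2$ everywhere. Put $V_jf:=U^j(f^2)-(U^jf)^2$. Since
\[
V_1f=\frac{1-\beta^2}4(\nabla f)^2\qquad\text{and}\qquad V_jf=\sum_{i=0}^{j-1}U^{j-1-i}V_1(U^if),
\]
we get $V_j(Uf)\le UV_jf$ for every $j$. Now $\Gamma f$ is a non-negative combination of the functions $V_jf+(U^jf-f)^2$ with $j\in\{1,R\}$. Jensen's inequality then gives $\Gamma(Uf)\le U\Gamma f$. As $\rP_t$ is a mixture of powers of $U$, convexity yields $\Gamma(\rP_tf)\le\rP_t\Gamma f$.

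\paragraph{Window.} We realize the chain by feeding independent copies of $\zeta$ to $U$, one at a time or in batches of $R$. Let $Z_t$ be the sum of the signs used up to time $t$. It is a compound Poisson process with jumps bounded by $R$, mean $-vt$ and variance $\sigma^2t$, where $\sigma^2=\frac a2(2+\beta^2(R-1))\asymp aR$. Since $T\gg\tau R$, we have $\sigma\sqrt T\gg R/\beta$. Moreover,
\[
w:=\sigma\sqrt T/v\asymp\sqrt{\ts T}\ll T.
\]
By the central limit theorem, $(N+Z_T)/(\sigma\sqrt T)$ converges in law to $\mathcal N(0,1)$, and $(N+Z_{T+w})/(\sigma\sqrt T)$ converges in law to $\mathcal N(-1,1)$.

Run the chain from any state, together with a stationary copy driven by the same clock and signs. With probability $1/2$, independently of $Z$, the two copies start with the same parity. In that case they remain ordered, and they have met once the higher one reaches $0$. This has happened by time $T$ if $N+Z_T\le0$. The worst-case distance at time $T$ is therefore at most $\frac34+o(1)$.

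Now start from $N$. Considering the last visit to $N$ shows that $X_t\ge N-1+Z_t-S$, where $S$ is the overall maximum of the partial sums of the signs. The variable $S$ is geometric, with $\EE[S]\le1/\beta\ll\sigma\sqrt T$. Hence $\PP(X_{T+w}\ge\sigma\sqrt T)\ge\PP(\mathcal N(0,1)>2)-o(1)$, whereas $\pi([\sigma\sqrt T,N])\to0$ by Lemma \ref{lm:hardy}. With $\eps_0\le1/100$, we eventually have $\tmix(1-\eps_0)\le T$ and $\tmix(\eps_0)\ge T+w$. This proves Theorem \ref{th:sharp} in the Bakry-\'Emery case.\qed

\subsection{Ollivier-Ricci curvature: fast noise and slow drift}\label{sec:ex}
The state is now a pair $(h,x)\in\{0,\dots,L\}\times\{0,\dots,N\}$. The coordinate $h$ counts down. While it does so, $x$ receives fast centered noise, which a slow drift must then remove. Set
\[
\theta:=100^{-R},\quad\alpha:=a\theta,\quad v:=\beta(1-\theta)(a+3\alpha),\quad L:=\lceil T/2\rceil,\quad N:=\lceil vT\rceil,
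\]
and note that $v\sqrt{\ts}\asymp R$ by \eqref{eq:param}.

To \emph{shift} by $j$ means to replace $x$ by the point of $\{0,\dots,N\}$ closest to $x+j$. Let $\xi$ equal $0$ with probability $\frac12$, and be uniform on $\{-R,\dots,R\}$ otherwise. Let $S_\xi$ and $S_\zeta$ be the transition matrices of a shift by $\xi$ and by $\zeta$. Let $M:=\theta S_\xi+(1-\theta)S_\zeta$, and let $\nu$ be the invariant law of $M$. The chain has four kinds of moves, all using independent shifts:
\begin{enumerate}
\item at rate $1$, if $h\ge1$, decrease $h$ by one and shift by $\xi$;
\item at rate $a(1-\theta)$, shift by $\zeta$;
\item at rate $\alpha$, apply $M$ to $x$, then increase $h$ by one if $h<L$, or shift by $\xi$ if $h=L$;
\item at rate $\alpha$, apply $M$ to $x$ twice.
\end{enumerate}

\paragraph{Curvature.} The support is symmetric. It is the graph $\cG$ in which two distinct states $(h,x)$ and $(h',x')$ are adjacent if $h=h'$ and $|x-x'|\le2R$, or if $|h-h'|=1$ and $|x-x'|\le R$. Every edge has rate at least $a\theta^3/(4R+2)^2$, so $\Delta\lesssim D$.

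Apply the same move, with the same shifts, to two adjacent states. A common shift does not increase $|x-x'|$. The states are treated differently only by move 1 on the levels $0,1$, and by move 3 on the levels $L-1,L$. In both cases they end up on the same level, with $|x-x'|\le2R$. Adjacent states thus remain adjacent or merge, so the curvature is non-negative.

\paragraph{Relaxation time.} We claim that $\pi(h,x)\propto\alpha^h\nu(x)$. Move 4 preserves this law. On a level $h\ge1$, the outflow from move 1 cancels the inflow from level $h-1$, because $\nu M=\nu$. On every level, including $L$, the remaining net flow is proportional to
\[
\alpha(\nu S_\xi-\nu)+a(1-\theta)(\nu S_\zeta-\nu)=a(\nu M-\nu)=0,
\]
which proves the claim.

Next, fix $1\le m\le N$ and let $f(x)=(x-m+1)_+$. Then
\[
S_\zeta f-f\le-\beta\mathbf 1_{[m,N]}+\tfrac12\mathbf 1_{\{m-1\}},\qquad S_\xi f-f\le R\,\mathbf 1_{[m-R,m+R]}.
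\]
Since $M(x,x\pm1)\ge1/8$, neighboring values of $\nu$ differ by a factor at most $8$. The identity $\nu(Mf-f)=0$ therefore gives
\[
(1-\theta)\beta\,\nu([m,N])\le\big(4+\theta R(2R+1)8^R\big)\nu(m)\le5\nu(m).
\]
So Lemma \ref{lm:hardy} applies to $\nu$ with $C=10/\beta$, and to the law of $h$ with $C=2$. The jumps $(h,x)\to(h-1,x)$ and $(h,x)\to(h,x-1)$ have rates at least $1/2$ and $a/4$. By tensorization of the variance, $\trel\lesssim1+1/(a\beta^2)\lesssim\tau$.

\paragraph{Window.} Write $(h_t,X_t)$ for the chain, and $Z_t$ for the sum of all shifts performed up to time $t$. Then $\widetilde Z_t:=Z_t+vt$ is a martingale with $\EE[\widetilde Z_t^2]\lesssim R^2t$. Considering the last shift that ends at $0$, or at $N$, gives
\begin{align}
X_t&\le R+\max\Big\{N+Z_t,\ \sup_{s\le t}(Z_t-Z_s)\Big\},\label{eq:up}\\
X_t&\ge N+Z_t-\sup_{s\le t}Z_s-R\qquad\text{if }X_0=N.\label{eq:low}
\end{align}
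The terms $\pm R$ account for moves that consist of two shifts.

By \eqref{eq:up} and Doob's inequality, $\EE[X_T]\lesssim R\sqrt T$ for any initial law. The same argument, applied to $h$, gives $\EE[h_T]\lesssim\sqrt T$. The distance from $(h,x)$ to $(0,0)$ is at most $h+x/R+1$. Applying these bounds also to the initial law $\pi$, we find that the law at time $T$ is within $\cW_1$-distance $O(\sqrt T)$ of $\pi$. Lemma \ref{lm:WTV} now gives, with $C_1$ universal,
\[
\tmix(1/2)\le T+C_1\sqrt{\ts T}.
\]

For the lower bound, start from $(L,N)$ and let $t:=T+(C_1+1)\sqrt{\ts T}\sim T$. Then $vt-N\le C_2R\sqrt T$, with $C_2$ universal. We claim that $\sup_{s\le t}Z_s=o(R\sqrt T)$ in probability. Indeed, for fixed $\gamma>0$, Doob's inequality bounds the expected supremum over $s\le\gamma T$ by $O(R\sqrt{\gamma T})$. The supremum over $\gamma T\le s\le t$ is negative with high probability, because $vT\gg R\sqrt T$.

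Now condition on everything except the values of the $\xi$-shifts. Then $\widetilde Z_t$ is the sum of two terms. The first is the centered contribution of the $\zeta$-shifts, whose unconditional second moment is $O(T)$. The second is a sum of independent copies of $\xi$, each of variance at least $R^2/6$, and with high probability there are at least $L$ of them. By the central limit theorem, there is a universal $c>0$ such that
\[
\PP\big(\widetilde Z_t\ge(C_2+2)R\sqrt T\big)\ge c-o(1).
\]
By \eqref{eq:low}, it follows that $\PP(X_t\ge R\sqrt T)\ge c-o(1)$. On the other hand, $\nu$ has mean at most $10/\beta\ll R\sqrt T$. So eventually $\tmix(c/2)\ge t\ge\tmix(1/2)+\sqrt{\ts T}$. This completes the proof of Theorem \ref{th:sharp}.\qed

\subsection{A reversible variant}
\begin{proof}[Proof of Proposition \ref{pr:rev}]
Let $R\to\infty$ and $R^2\ll T\le R^3$. We use the graph $\cG$ above, with $L=\lceil T/2\rceil$ and $N=\lceil T\rceil$. It has maximum degree at most $10R$, and $O(R^7)$ edges. There are two \emph{main moves}, each performed at rate $1$: move 1 above, and a shift by $-1$.

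In addition, for each edge we apply at rate $R^{-12}$ a map that merges its endpoints:
\begin{itemize}
\item for $\{(h,x),(h,x')\}$ with $x<x'$, the map $(i,y)\mapsto(i,\,y-\min\{x'-x,(y-x)_+\})$;
\item for $\{(h,x),(h+1,x')\}$, the map that fixes the levels $i\le h$, and on the other levels decreases $i$ by one and shifts by $x-x'$.
\end{itemize}
All these moves send adjacent states to adjacent or equal states. Each of them moves states only along edges of $\cG$, in the direction that decreases the energy $E(h,x):=x+(R+1)h$. Every edge is used in that direction, at a rate between $R^{-12}$ and $3$. We complete the definition by adding the upward rates that make the chain reversible with respect to $\pi\propto R^{-14E}$.

The total upward rate from any state is at most $30R^{-13}$. Couple two adjacent states by applying the same maps to both and letting upward jumps occur independently. Their distance then has drift at most $-R^{-12}+60R^{-13}\le0$, so the curvature is non-negative. Lemma \ref{lm:hardy} and tensorization give $\trel\lesssim1$. The energy changes by at most $2R+1$ along an edge, so $\log\Delta\lesssim R\log R$. Finally, $\Delta\to\infty$ and $\pi(0,0)\to1$.

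With high probability, only main moves occur before time $2T$, and the estimates of Section \ref{sec:ex} apply to these with $v=1$. From any initial state, with probability at least $\frac12-o(1)$, we thus have $h_T=0$ and $X_T\le CR\sqrt T$, with $C$ universal. In that case the chain is at $(0,0)$ at time $T+2CR\sqrt T$, with high probability. Hence $\tmix(2/3)\le T+2CR\sqrt T$ eventually. The lower-bound argument of Section \ref{sec:ex} gives $\tmix(c)\ge T+(2C+1)R\sqrt T$ for a universal $c>0$.

These two bounds eventually hold along every sequence with $R\to\infty$ and $R^2\ll T\le R^3$. They therefore hold for $T=KR^2$ and all large $R$, provided that the constant $K$ is large enough. For this choice there is no cutoff, and $\tmix(c)\ge R^2\gtrsim(\log\Delta/\log\log\Delta)^2$.
\end{proof}

\end{document}
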